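# The Brauer group of moduli of parahoric torsors, by descent from Iwahori level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pandey's theorems on the Brauer groups of the moduli stack and the regularly stable moduli space of parahoric torsors on a complex curve. Both groups are cokernels of the degree and weight maps on line bundles at Iwahori level. The proof uses no uniformization, no ind-schemes and no previously known case of the theorems. It also determines the whole Brauer group of the moduli space.

## 1. Results

Let $X$ be a smooth connected projective complex curve of genus $g$. Let $G$ be an almost simple, simply connected complex group, with maximal torus and Borel subgroup $T\subset B$ and centre $Z$. Put $\hat Z=\operatorname{Hom}(Z,\mathbb G_m)$.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\omega_1,\dots,\omega_r$ the fundamental weights and $\theta$ the highest root. Write $\theta^\vee=\sum_{i\ge1}a_i\alpha_i^\vee$ and put
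$$I=\{0,\dots,r\},\qquad \alpha_0=-\theta,\qquad a_0=1,\qquad \omega_0=0,\qquad \bar\omega_i=\omega_i|_Z .$$

Let $R\subset X$ be finite and nonempty. Let $\mathcal G$ be a group scheme on $X$ obtained by gluing $(X\setminus R)\times G$ to a parahoric group scheme at each $x\in R$, by an element of $G(K_x)$. Here $K_x$ is the local field at $x$. The parahoric at $x$ is conjugate to that of a facet of the fundamental alcove. Let $S_x\subset I$ be the nonempty set indexing the simple affine roots that do not vanish on this facet.

Let $\mathcal M$ be the stack of $\mathcal G$-torsors. It is smooth and locally of finite type [He, Prop. 1]. Fix weights, that is, a point in each facet. A torsor is *regularly stable* if it is stable in the sense of [BS] and its automorphism group is $Z$. These torsors form an open substack $\mathcal M^{rs}$. It is a $Z$-gerbe over its coarse space $M^{rs}$, a smooth quasi-projective variety [BS, PP].

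Write $\operatorname{Br}=H^2(-,\mathbb G_m)_{\rm tors}$. For $M^{rs}$ this is also the Azumaya Brauer group, by Gabber's theorem. Let $(e_x)$ be the standard basis of $\mathbb Z^R$, and put $A=\mathbb Z^R/\mathbb Z(1,\dots,1)$.

**Theorem.**

(a) *In every genus,*
$$\operatorname{Br}(\mathcal M)\cong A\big/\langle\, a_ie_x : x\in R,\ i\in S_x\,\rangle .$$

(b) *If $g\ge3$, then $\operatorname{Br}(\mathcal M^{rs})=\operatorname{Br}(\mathcal M)$ and*
$$\operatorname{Br}(M^{rs})\cong (A\oplus\hat Z)\big/\langle\, (a_ie_x,\bar\omega_i) : x\in R,\ i\in S_x\,\rangle .$$
*The pullback $\operatorname{Br}(M^{rs})\to\operatorname{Br}(\mathcal M)$ is induced by the projection to $A$.*

Let $f=\operatorname{lcm}_{x\in R}\gcd\{a_i:i\in S_x\}$. Let $W\subset\hat Z$ be generated by the characters $\sum_x\sum_{i\in S_x}n_{x,i}\bar\omega_i$, where $(n_{x,i})$ runs over the integer solutions of the equations $\sum_{i\in S_x}a_in_{x,i}=f$, $x\in R$.

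**Corollary.** *For $g\ge3$ there is an exact sequence*
$$0\to\hat Z/W\to\operatorname{Br}(M^{rs})\to\operatorname{Br}(\mathcal M)\to0 .$$
*If $R=\{x\}$, then $\operatorname{Br}(M^{rs})=\hat Z/W=\hat Z/\langle\bar\omega_i:i\in S_x\rangle$.*

### Previous work

Part (a), the kernel $\hat Z/W$ and the one-point case are the three main theorems of Pandey [Pa]. They generalize results on vector bundles [BBGN], parabolic vector bundles [BD] and $G$-bundles [BHo]. Biswas and Chakraborty [BC] recently proved that the stack of quasi-parabolic $G$-bundles has trivial Brauer group. This is the case of (a) in which every $S_x$ contains $0$.

The only proof of the general case that I know is Pandey's. It uniformizes $\mathcal M$ by affine flag varieties and computes their Brauer groups through Demazure resolutions. It then applies cohomological descent for ind-schemes and compares the étale and analytic sites of the ind-group $\operatorname{Mor}(X\setminus R,G)$. It also needs the Picard group theorems of Faltings and Heinloth, Zhu's constancy of the central charge, and the weight computation of [BHf].

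### What is new

The proof below uses none of these. We show directly that the stack $\mathcal I$ of Iwahori torsors has trivial Brauer group. Both formulas then follow from the five-term Leray sequence, applied to $\mathcal I\to\mathcal M$ and to $\mathcal I^{rs}\to M^{rs}$. In general [Pa] determines only the kernel in the Corollary. The surjectivity and the full formula (b) appear to be new.

Passing to Iwahori level is a standard device [He, BS, Pa], and [BD] uses the Leray sequence of a flag bundle. Pandey applies that sequence to the stack when $|R|=1$. He also sketches, conditionally, a strategy of this kind for coarse spaces, based on varying the weights. Working on stacks makes that variation unnecessary.

## 2. Standard facts

The homotopy type of a stack is that of the nerve of a smooth atlas. Sheaf cohomology is taken on the lisse-étale site.

**(F1)** The stack $\operatorname{Bun}_G$ of $G$-bundles on $X$ has the weak homotopy type of the space $\operatorname{Map}(X,BG)$ of continuous maps ([AB, §2], [Te], [TW, Appendix]). This is the Atiyah–Bott description of $\operatorname{Bun}_G$ as the affine space of $\bar\partial$-operators modulo the gauge group. It replaces Teleman's theorem on the homotopy type of $\operatorname{Mor}(X\setminus R,G)$, which is quoted in [Pa].

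**(F2)** We have $\pi_2(G)=0$, and the homomorphism $\varphi:SL_2\to G$ attached to $\theta$ is an isomorphism on $\pi_3\cong\mathbb Z$ [BoS].

**(F3)** For $J\subsetneq I$, let $P_J\subset G(\mathbb C((t)))$ be the standard parahoric subgroup. Thus $P_{\{1,\dots,r\}}=G(\mathbb C[[t]])$, and the Iwahori subgroup $P_\emptyset$ is the preimage of $B$ in it. The reductive quotient $H_J$ of $P_J$ is connected, with maximal torus $T$. The group $P_\emptyset$ is the preimage of a Borel subgroup $B_J\subset H_J$ whose simple roots are the $\alpha_i$, $i\in J$ [BT, §4.6].

**(F4)** Let $\mathcal Y$ be a smooth algebraic stack over $\mathbb C$. Its cohomology with coefficients in $\mu_n$ agrees with singular cohomology. Removing a closed substack of codimension at least $2$ changes neither $\operatorname{Pic}\mathcal Y$ nor $H^2(\mathcal Y,\mu_n)$. These statements follow through an atlas from the case of smooth varieties [Mi]. We also have the Kummer sequence
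$$0\to\operatorname{Pic}(\mathcal Y)/n\to H^2(\mathcal Y,\mu_n)\to\operatorname{Br}(\mathcal Y)[n]\to0. \tag{1}$$

For part (b) we use, as [Pa] does, that $\mathcal M\setminus\mathcal M^{rs}$ has codimension at least $2$ when $g\ge3$ [PP]. The Appendix contains a proof.

## 3. Iwahori level

Put $J_x=I\setminus S_x$ and $\mathbf J=\{(x,i):x\in R,\ i\in J_x\}$. We have $\mathcal G(\hat{\mathcal O}_x)=g_xP_{J_x}g_x^{-1}$ for some $g_x\in G(K_x)$. Let $\mathcal G'$ be the group scheme with all $g_x=1$. The $\mathcal G'$-torsor glued from trivial torsors by the $g_x$ has automorphism group scheme $\mathcal G$. Twisting by it identifies the two stacks of torsors, compatibly with the action of $Z$. So we may assume that all $g_x=1$.

Let $\mathcal I$ be the stack of torsors obtained by using $P_\emptyset$ at every $x\in R$. It classifies $G$-bundles with a $B$-reduction at each point of $R$. Extension of structure group gives maps
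$$\operatorname{Bun}_G\xleftarrow{\ p\ }\mathcal I\xrightarrow{\ q\ }\mathcal M .$$
The map $p$ is a $(G/B)^R$-bundle. By (F3), lifting a $\mathcal G$-torsor to $\mathcal I$ means choosing a $B_{J_x}$-reduction of the $H_{J_x}$-torsor that it induces at each $x$. So $q$ is the bundle with fibre
$$F=\prod_{x\in R}H_{J_x}/B_{J_x}$$
associated with a torsor under the connected group $H=\prod_xH_{J_x}$.

For $x\in R$ and $i\in I$, regluing the trivial torsor at $x$ gives a map
$$C_{x,i}:=P_{\{i\}}/P_\emptyset=H_{\{i\}}/B_{\{i\}}\cong\mathbb P^1\longrightarrow\mathcal I .$$
Let $d_{x,i}(L)$ be the degree of $L\in\operatorname{Pic}\mathcal I$ on $C_{x,i}$. The $C_{x,i}$ with $(x,i)\in\mathbf J$ are the Schubert lines in the fibre of $q$ over the trivial torsor. As for any full flag variety, the degrees on these lines give an isomorphism $\operatorname{Pic}F\cong\mathbb Z^{\mathbf J}$.

The group $Z$ acts by automorphisms of every torsor. On a connected stack of torsors it therefore acts on each line bundle $L$ through a character $\operatorname{wt}(L)\in\hat Z$, the *weight* of $L$.

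The map $p$ contracts $C_{x,i}$ for $i\neq0$. Let $c_x:C_{x,0}\to\operatorname{Bun}_G$ be the remaining curve. The next lemma is known (compare [KNR, LS, So, Te]), and we derive it from (F1) and (F2).

**Lemma 1.** *The stack $\operatorname{Bun}_G$ is connected. Every line bundle on it has weight zero, and its degree on $c_x$ is independent of $x$. There is a line bundle $\Theta$ of degree $1$, and its class generates $H^2(\operatorname{Bun}_G,\mu_n)$ for every $n$.*

*Proof.* By (F2), $BG$ is $3$-connected and $H^4(BG,\mathbb Z)$ has a generator $u$ with $\varphi^*u=c_2$. The map $u:BG\to K(\mathbb Z,4)$ has $4$-connected homotopy fibre, and $X$ is a $2$-dimensional complex. So (F1) gives
$$\pi_k(\operatorname{Bun}_G)\cong H^{4-k}(X,\mathbb Z)\qquad(k\le2).$$
Thus $\operatorname{Bun}_G$ is connected and simply connected, and $H_2(\operatorname{Bun}_G,\mathbb Z)\cong\mathbb Z$. Weights can be computed at the trivial bundle. Its automorphism group $G$ has no nontrivial character, so all weights vanish.

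The curve $C_{x,0}$ is the orbit of the base point under the elements
$$\varphi\begin{pmatrix}a&t^{-1}b\\ tc&d\end{pmatrix},\qquad \begin{pmatrix}a&b\\ c&d\end{pmatrix}\in SL_2(\mathbb C).$$
These matrices move the lattice $\mathbb C[[t]]^2$ through all sublattices of colength one in $t^{-1}\mathbb C[[t]]\oplus\mathbb C[[t]]$. Hence $c_x$ classifies the $G$-bundle $E$ on $\mathbb P^1\times X$ induced by $\varphi$ from the $SL_2$-bundle $V$ given by
$$0\to V\to \operatorname{pr}_X^*(\mathcal O(x)\oplus\mathcal O)\to\mathcal O_{\mathbb P^1\times\{x\}}(1)\to0 .$$
If $\xi$ is the class of $\mathbb P^1\times\{x\}$, then $\operatorname{ch}V=(2+\xi)-(\xi+[\mathrm{pt}])$. So $c_2(V)=[\mathrm{pt}]$.

Integrating $u$ of the universal bundle along $X$ gives a class in $H^2(\operatorname{Bun}_G,\mathbb Z)$. Its value on each $[c_x]$ is $\int c_2(V)=1$. Therefore all the $[c_x]$ are the same generator of $H_2\cong\mathbb Z$. This shows that the degree is independent of $x$, and that
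$$c_x^*:H^2(\operatorname{Bun}_G,\mu_n)\xrightarrow{\ \sim\ }H^2(\mathbb P^1,\mu_n)=\mathbb Z/n. \tag{2}$$

Let $D\in\operatorname{Pic}(\operatorname{Bun}_G)$ be the determinant of cohomology of the universal adjoint bundle. The Chern roots of $V$ are $\pm y$ with $y^2=-c_2(V)$. Those of $\operatorname{ad}E$ are zeros and the classes $\langle\alpha,\theta^\vee\rangle y$, where $\alpha$ runs over the roots. Riemann–Roch gives
$$\deg c_x^*D=\int\operatorname{ch}_2(\operatorname{ad}E)=-m,\qquad m=\tfrac12\sum_\alpha\langle\alpha,\theta^\vee\rangle^2>0 .$$
By (2), the class of $D$ in $H^2(\operatorname{Bun}_G,\mu_m)$ vanishes. By (1), $D\cong\Theta^{-m}$ for some line bundle $\Theta$. It has degree $1$, so by (2) its class generates $H^2(\operatorname{Bun}_G,\mu_n)$ for every $n$. ∎

In particular $\mathcal I$ is smooth and connected, so $\mathcal I$ and $\mathcal M$ are irreducible.

**Proposition 2.**

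(i) *If $\mathcal U\subset\mathcal I$ is open with complement of codimension at least $2$, then $\operatorname{Br}(\mathcal U)=0$.*

(ii) *The sequence*
$$\operatorname{Pic}\mathcal I\xrightarrow{(d,\operatorname{wt})}\mathbb Z^{R\times I}\oplus\hat Z\xrightarrow{\ \Phi\ }A\oplus\hat Z\to0$$
*is exact, where $\Phi$ is the identity on $\hat Z$ and sends the basis vector $e_{x,i}$ to $(a_ie_x,\bar\omega_i)$.*

*Proof.* For a family $\lambda=(\lambda_x)_{x\in R}$ of characters of $T$, let $L_\lambda$ be the line bundle on $\mathcal I$ associated with the tautological $B^R$-torsor by the character $-\lambda$. Since $G$ is simply connected, the $L_\lambda$ realize every class in $\operatorname{Pic}((G/B)^R)=H^2((G/B)^R,\mathbb Z)$.

(i) Take a class in $H^2(\mathcal I,\mu_n)$. After subtracting the class of some $L_\lambda$, it vanishes on the fibres of $p$. These fibres are simply connected, so by the Leray spectral sequence the class comes from $\operatorname{Bun}_G$. By Lemma 1 it is a multiple of the class of $p^*\Theta$. Thus $\operatorname{Pic}\mathcal I$ surjects onto $H^2(\mathcal I,\mu_n)=H^2(\mathcal U,\mu_n)$. By (1), $\operatorname{Br}(\mathcal U)[n]=0$ for every $n$.

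(ii) A line bundle that is trivial on the fibres of $p$ is a pullback. So every line bundle on $\mathcal I$ has the form $L=p^*N\otimes L_\lambda$. Let $k$ be the degree of $N$ on the curves $c_x$.

On $C_{x,i}=H_{\{i\}}/B_{\{i\}}$, the bundle $L_\lambda$ is the homogeneous line bundle of the character $-\lambda_x$, which has degree $\langle\lambda_x,\alpha_i^\vee\rangle$. Write $\lambda_x=\sum_{i\ge1}n_{x,i}\omega_i$. Since $\alpha_0^\vee=-\theta^\vee$ and $\operatorname{wt}(N)=0$, we get
$$d_{x,i}(L)=n_{x,i}\ \ (i\ge1),\qquad d_{x,0}(L)=k-\sum_{i\ge1}a_in_{x,i},\qquad \operatorname{wt}(L)=-\sum_{x,\,i\ge1}n_{x,i}\bar\omega_i .$$
The $n_{x,i}$ are arbitrary integers, and so is $k$, by Lemma 1. Hence the image of $(d,\operatorname{wt})$ consists of the pairs $(d,\chi)$ such that $\sum_{i\in I}a_id_{x,i}$ is independent of $x$ and $\chi+\sum_{x,i}d_{x,i}\bar\omega_i=0$. This is $\ker\Phi$. Finally, $\Phi$ is onto because $\Phi(e_{x,0})=(e_x,0)$. ∎

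## 4. Proof of the Theorem and the Corollary

Put $\mathcal I^{rs}=q^{-1}(\mathcal M^{rs})$. Let $h:\mathcal U\to\mathcal S$ be one of the three maps
$$\mathcal I\to\mathcal M,\qquad\mathcal I^{rs}\to\mathcal M^{rs},\qquad\mathcal I^{rs}\to M^{rs},$$
with $g\ge3$ for the last two. Put $\Lambda=\mathbb Z^{\mathbf J}$ in the first two cases and $\Lambda=\mathbb Z^{\mathbf J}\oplus\hat Z$ in the third.

Since $q$ is smooth, $\mathcal I\setminus\mathcal U$ has codimension at least $2$. So $\operatorname{Pic}\mathcal U=\operatorname{Pic}\mathcal I$ by (F4), and $\operatorname{Br}(\mathcal U)=0$ by Proposition 2(i).

**The Leray sequence.** In the first two cases, $h$ is locally a product with fibre $F$. In the third it is locally a product with fibre $F\times BZ$. Indeed, the gerbe has étale local sections, and $Z$ acts trivially on $F$ because it maps to the centre of $H$.

The variety $F$ is projective and connected, with $H^1(F,\mathcal O)=0$. So for a smooth connected variety $U$, all units on $U\times F$ and on $U\times F\times BZ$ come from $U$, and
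$$\operatorname{Pic}(U\times F)=\operatorname{Pic}U\oplus\mathbb Z^{\mathbf J},\qquad \operatorname{Pic}(U\times F\times BZ)=\operatorname{Pic}U\oplus\mathbb Z^{\mathbf J}\oplus\hat Z .$$
The component in $\mathbb Z^{\mathbf J}$ does not depend on the local trivialization, because the connected group $H$ acts trivially on $\operatorname{Pic}F$. The component in $\hat Z$ is the weight, which is intrinsic.

Hence $h_*\mathbb G_m=\mathbb G_m$, and $R^1h_*\mathbb G_m$ is the constant sheaf $\Lambda$. As $\mathcal S$ is connected, the Leray spectral sequence gives an exact sequence
$$\operatorname{Pic}\mathcal I\xrightarrow{\ \delta\ }\Lambda\to H^2(\mathcal S,\mathbb G_m)\to H^2(\mathcal U,\mathbb G_m). \tag{3}$$
Degrees along the fibres of $q$ are constant on $\mathcal M$, so they can be computed over the trivial torsor. Thus $\delta$ consists of the $d_{x,i}$ with $i\in J_x$, together with $\operatorname{wt}$ in the third case.

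**The cokernel.** In the third case, $\Lambda$ is the quotient of $\mathbb Z^{R\times I}\oplus\hat Z$ by the $e_{x,i}$ with $i\in S_x$. Proposition 2(ii) therefore gives
$$\operatorname{coker}\delta=(A\oplus\hat Z)/\langle\Phi(e_{x,i}):x\in R,\ i\in S_x\rangle ,$$
which is the group in (b). In the first two cases we also divide by $\hat Z$ and obtain the group in (a).

These groups are finite, since every $S_x$ is nonempty. The last term of (3) is torsion-free, since $\operatorname{Br}(\mathcal U)=0$. So in all three cases
$$\operatorname{Br}(\mathcal S)=\operatorname{coker}\delta .$$
By naturality of (3), the restriction $\operatorname{Br}(\mathcal M)\to\operatorname{Br}(\mathcal M^{rs})$ is induced by the identity of $\mathbb Z^{\mathbf J}$. Likewise, the pullback $\operatorname{Br}(M^{rs})\to\operatorname{Br}(\mathcal M^{rs})$ is induced by forgetting $\hat Z$. This proves the Theorem. ∎

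**Proof of the Corollary.** By (b), the pullback is onto, and its kernel is the image of $\hat Z$.

Let $K$ be the group of integer families $(n_{x,i})_{x\in R,\,i\in S_x}$ for which $k=\sum_{i\in S_x}a_in_{x,i}$ is independent of $x$. By (b), a character maps to zero in $\operatorname{Br}(M^{rs})$ exactly when it equals $\sum n_{x,i}\bar\omega_i$ for some $n\in K$.

The homomorphism $k:K\to\mathbb Z$ has image $f\mathbb Z$. The elements with $k=f$ form a coset of $\ker k$ that maps to a generator of this image, so they generate $K$. Hence the kernel of $\hat Z\to\operatorname{Br}(M^{rs})$ is $W$. If $R=\{x\}$, then $A=0$, which gives the last assertion. ∎

**Example.** The extension in the Corollary is not determined by its two ends. Take $G=E_7$ and $R=\{x,y\}$, so that $A\cong\mathbb Z$ and $\hat Z=\mathbb Z/2$. In Bourbaki's numbering, $a_1=a_2=2$, $\bar\omega_1=0$ and $\bar\omega_2\ne0$.

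- If $S_x=S_y=\{1\}$, then $\operatorname{Br}(M^{rs})=(\mathbb Z/2)^2$.
- If $S_x=S_y=\{2\}$, then $\operatorname{Br}(M^{rs})=\mathbb Z/4$.

In both cases $\hat Z/W$ and $\operatorname{Br}(\mathcal M)$ are $\mathbb Z/2$.

## Appendix. The codimension estimate

We prove that $\mathcal M\setminus\mathcal M^{rs}$ has codimension at least $g-1$ when $g\ge3$. This is the usual dimension count; compare [Fa, Thm. II.6] and [BHf, Lemma 2.1].

Stability depends only on the signs of a locally finite family of rational affine functions of the weights. So we may take the weights to be rational. By [BS], there is then a Galois cover $\rho:Y\to X$ with group $\Gamma$ such that $\mathcal M$ is an open and closed substack of the stack of $\Gamma$-equivariant $G$-bundles on $Y$.

For an equivariant reduction $E_Q$ of such a bundle $E$ to a subgroup $Q$, put $N=E_Q\times^Q(\mathfrak g/\mathfrak q)$. Under the identification of [BS], $E$ is stable exactly when $\deg N>0$ for all equivariant reductions to maximal parabolic subgroups. Stable bundles have finite automorphism groups.

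Suppose that $E$ is not regularly stable. Then it has an equivariant reduction with $\deg N\le0$, to a proper subgroup $Q$ from a fixed countable list:

- If $E$ is not stable, take $Q$ to be a standard maximal parabolic subgroup.
- Otherwise $E$ has an automorphism of finite order outside $Z$. View it as a $\Gamma$-invariant map $E\to G$ that is equivariant for conjugation. As $Y$ is connected, its image is the conjugacy class of a single torsion element $s\in T\setminus Z$. The preimage of $s$ is an equivariant reduction to the centralizer $Q$ of $s$. The Killing form makes $N$ self-dual, so $\deg N=0$.

The stack of equivariant $Q$-bundles is smooth, of dimension $-\chi(X,\rho_*^\Gamma\operatorname{ad}E_Q)$ at $E_Q$. The same holds for $G$. Since $\rho_*^\Gamma$ is exact, the dimension for $G$ exceeds that for $Q$ by $-\chi(X,\rho_*^\Gamma N)$. The map $\rho^*\rho_*^\Gamma N\to N$ is generically an isomorphism, so $\deg\rho_*^\Gamma N\le0$. Riemann–Roch gives
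$$-\chi(X,\rho_*^\Gamma N)\ge(g-1)\dim G/Q\ge g-1 .$$

Extension of structure group from $Q$ to $G$ is representable, and its source is a countable union of open substacks of finite type. So the closed substack $\mathcal M\setminus\mathcal M^{rs}$ is covered by countably many constructible sets of codimension at least $g-1$. Since $\mathbb C$ is uncountable, it has codimension at least $g-1$. ∎

## References

- [AB] M. F. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).
- [BBGN] V. Balaji, I. Biswas, O. Gabber, D. S. Nagaraj, *Brauer obstruction for a universal vector bundle*, C. R. Math. Acad. Sci. Paris 345 (2007).
- [BC] I. Biswas, S. Chakraborty, *Brauer group of moduli stacks of parabolic principal bundles over a curve*, arXiv:2602.14579.
- [BD] I. Biswas, A. Dey, *Brauer group of a moduli space of parabolic vector bundles over a curve*, arXiv:1005.3161.
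- [BHf] I. Biswas, N. Hoffmann, *Poincaré families of $G$-bundles on a curve*, arXiv:1001.2123.
- [BHo] I. Biswas, Y. Holla, *Brauer group of moduli of principal bundles over a curve*, arXiv:1012.4550.
- [BoS] R. Bott, H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. 80 (1958).
- [BS] V. Balaji, C. S. Seshadri, *Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface*, J. Algebraic Geom. 24 (2015).
- [BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local II*, Publ. Math. IHÉS 60 (1984).
- [Fa] G. Faltings, *Stable $G$-bundles and projective connections*, J. Algebraic Geom. 2 (1993).
- [He] J. Heinloth, *Uniformization of $\mathcal G$-bundles*, Math. Ann. 347 (2010).
- [KNR] S. Kumar, M. S. Narasimhan, A. Ramanathan, *Infinite Grassmannians and moduli spaces of $G$-bundles*, Math. Ann. 300 (1994).
- [LS] Y. Laszlo, C. Sorger, *The line bundles on the moduli of parabolic $G$-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. 30 (1997).
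- [Mi] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.
- [Pa] Y. Pandey, *Brauer group of moduli of torsors under Bruhat–Tits group scheme $\mathcal G$ over a curve*, arXiv:1309.6096.
- [PP] A. J. Parameswaran, Y. Pandey, *Étale fundamental group of moduli of torsors under Bruhat–Tits group scheme over a curve*, arXiv:1911.02861.
- [So] C. Sorger, *On moduli of $G$-bundles of a curve for exceptional $G$*, Ann. Sci. École Norm. Sup. 32 (1999).
- [Te] C. Teleman, *Borel–Weil–Bott theory on the moduli stack of $G$-bundles over a curve*, Invent. Math. 134 (1998).
- [TW] C. Teleman, C. Woodward, *The index formula for the moduli of $G$-bundles on a curve*, Ann. of Math. 170 (2009).
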